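\documentclass{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill$\Box$\bigskip}
\newcommand{\oG}{\overline{G}}
\newcommand{\om}{\overline{\mu}}

\begin{document}

\title{Eigenvalue bounds of Nordhaus-Gaddum type\\ via the Seidel matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $\mu_1(G)\ge\cdots\ge\mu_n(G)$ for the adjacency eigenvalues of an
$n$-vertex graph $G$, and $\oG$ for its complement. Nikiforov and Yuan proved
that
\[
|\mu_s(G)|+|\mu_s(\oG)|\le n/\sqrt{2(s-1)}-1
\]
for $s\ge2$ and $n\ge15(s-1)$, and that
\[
|\mu_{n-s+1}(G)|+|\mu_{n-s+1}(\oG)|\le n/\sqrt{2s}+1
\]
for $s\ge1$ and $n\ge4^s$. We derive both bounds in a few lines from one
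interlacing relation with the Seidel matrix. The proof needs only
$n\ge9(s-1)$ and $n\ge2s$, respectively. It also sharpens both bounds
slightly, and so answers a question of Nikiforov and Yuan in the negative.
\end{abstract}

\section{Introduction}

A \emph{Nordhaus-Gaddum problem} asks for the extreme values of the sum of a
parameter over a graph $G$ and its complement $\oG$, when the order $n$ of $G$
is fixed. The subject goes back to \cite{NoGa56} and is surveyed in
\cite{AoHa13}. Our parameters are the adjacency eigenvalues
$\mu_1(G)\ge\cdots\ge\mu_n(G)$, for which Nikiforov \cite{Nik07} asked the
following question.\medskip

\emph{How large are}
\[
f_s(n)=\max_G\big(|\mu_s(G)|+|\mu_s(\oG)|\big)
\]
\emph{and}
\[
f_{n-s}(n)=\max_G\big(|\mu_{n-s+1}(G)|+|\mu_{n-s+1}(\oG)|\big),
\]
\emph{where $G$ runs over the graphs of order $n$?}\medskip

The notation is that of Nikiforov and Yuan \cite{NiYu14}, whose main result
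(Theorems 4 and 8 there) is the pair of bounds
\begin{align}
f_s(n)&\le\frac{n}{\sqrt{2(s-1)}}-1 &&(s\ge2,\ n\ge15(s-1)),\label{ny1}\\
f_{n-s}(n)&\le\frac{n}{\sqrt{2s}}+1 &&(s\ge1,\ n\ge4^s).\label{ny2}
\end{align}
They treat the two ends of the spectrum separately. At each end they first
estimate a sum of squares of eigenvalues of $G$ and $\oG$. They then control
the signs of the eigenvalues, by case analysis for (\ref{ny1}) and by Ramsey's
theorem for (\ref{ny2}). Finally they obtain the terms $-1$ and $+1$ by blowing
up $G$ and passing to a limit. They also show that each bound is
asymptotically tight for infinitely many $s$, and Nikiforov \cite{Nik15} found
further such $s$.

The closest later work is that of Agarwal et al.\ \cite{Aga26}. They combine
Weyl's inequality with a bound of Brooks, Linz and Lu \cite{BLL24} on
differences of eigenvalues. This is a short route to (\ref{ny1}) without the
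absolute values, but it does not give the main term of (\ref{ny2}). For the
smallest eigenvalues, \cite{Aga26} proves an asymptotic two-index version of
(\ref{ny2}), using weighted trace inequalities and Lagrange multipliers.

In this note we compare both $G$ and $\oG$ with a single matrix, the
difference $S$ of their adjacency matrices. The traces of $S$ and $S^2$ do not
depend on $G$, and these two numbers are enough to give (\ref{ny1}) and
(\ref{ny2}), including the absolute values and the additive terms. No estimate
of the spectral radius, no blow-up and no Ramsey theory is needed. For the
largest eigenvalues we obtain the following form of (\ref{ny1}).

\begin{theorem}\label{top}
Let $s\ge2$ and $n\ge9(s-1)$. Every graph $G$ of order $n$ satisfies
\[
|\mu_s(G)|+|\mu_s(\oG)|\le\sqrt{\frac{n(n-1)}{2(s-1)}+\frac92}-1
\le\frac{n}{\sqrt{2(s-1)}}-1.
\]
\end{theorem}

For the smallest eigenvalues, the exponential condition on $n$ in (\ref{ny2})
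becomes linear.

\begin{theorem}\label{bot}
Let $s\ge1$ and $n\ge2s$. Every graph $G$ of order $n$ satisfies
\[
|\mu_{n-s+1}(G)|+|\mu_{n-s+1}(\oG)|\le\sqrt{\frac{n(n-1)}{2s}}+1
<\frac{n}{\sqrt{2s}}+1.
\]
\end{theorem}

The first inequality is an equality for a Paley graph of order $n=2s+1$, which
is self-complementary and has least eigenvalue $-(1+\sqrt n)/2$ with
multiplicity $s$.

The bounds on sums of squares in \cite{NiYu14} (Theorems 1, 3, 5 and
Corollary 7) play no part in our proofs. For completeness, we show that they
too follow from the comparison with $S$.

\begin{proposition}\label{sq}
Let $k\ge1$, let $G$ be a graph of order $n>2k$, and put
$\sigma_i=\mu_i^2(G)+\mu_i^2(\oG)$. Then
\begin{align}
\max\{\sigma_2+\cdots+\sigma_{k+1},\ k\sigma_{k+1}\}&<n^2/4,\label{sq1}\\
\max\{\sigma_{n-k+1}+\cdots+\sigma_n,\ k\sigma_{n-k+1}\}
&<\big(n/2+\sqrt{k/2}\,\big)^2.\label{sq2}
\end{align}
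\end{proposition}

Lastly, we include the tightness result \cite[Theorem 9]{NiYu14}. The proof
given in Section \ref{lower} is not new: it uses the Hadamard matrix
construction of \cite{Nik15}, which appears also in \cite{BLL24}.

\begin{theorem}\label{low}
Let $k=2^j$ for an integer $j\ge0$, and let $n$ be a positive multiple of
$4k$. There is a graph $G$ of order $n$ such that both $F=G$ and $F=\oG$
satisfy
\[
\mu_{k+1}(F)\ge\frac{n}{2\sqrt{2k}}-1
\quad\text{and}\quad
\mu_{n-k+1}(F)\le-\frac{n}{2\sqrt{2k}}.
\]
\end{theorem}

Thus (\ref{ny1}) is asymptotically tight for $s=2^j+1$, and (\ref{ny2}) for
$s=2^j$. The abstract of \cite{NiYu14} names $s=2^j+1$ for both bounds, but
for (\ref{ny2}) what is proved, there as here, is the case $s=2^j$.

\section{Proofs}

Throughout, $I$ is the identity matrix and $J$ the all-ones matrix. The
eigenvalues of a real symmetric matrix $X$ of order $n$ are
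$\mu_1(X)\ge\cdots\ge\mu_n(X)$. We abbreviate $\mu_i(G)$ to $\mu_i$ and
$\mu_i(\oG)$ to $\om_i$.

The only result we quote is the following case of Weyl's inequalities
\cite[Section 4.3]{HoJo85}. If $X$ and $Y$ are real symmetric of order $n$ and
$Y$ is positive semidefinite, then
\begin{equation}\label{w1}
\mu_i(X)\le\mu_i(X+Y)\le\mu_i(X)+\mu_1(Y)\qquad(1\le i\le n);
\end{equation}
if in addition $Y$ has rank one, then
\begin{equation}\label{w2}
\mu_i(X+Y)\le\mu_{i-1}(X)\qquad(2\le i\le n).
\end{equation}

\subsection{An observation on the Seidel matrix}

Let $A$ and $\overline A$ be the adjacency matrices of $G$ and $\oG$. Then
$S=A-\overline A$ is the Seidel matrix of $\oG$; call its eigenvalues
$\theta_1\ge\cdots\ge\theta_n$. As $S$ has zero diagonal and entries $\pm1$
elsewhere,
\begin{equation}\label{tr}
\theta_1+\cdots+\theta_n=0,\qquad\theta_1^2+\cdots+\theta_n^2=n(n-1).
\end{equation}
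As $2A+I=S+J$, inequalities (\ref{w1}) and (\ref{w2}) give
\begin{equation}\label{int}
\theta_i\le2\mu_i+1\le\theta_{i-1}\qquad(2\le i\le n).
\end{equation}

\begin{lemma}\label{key}
Let $1\le k\le n/2$. Let $p$ be the average of the $k$ largest eigenvalues of
$S$, and $-q$ the average of the $k$ smallest. Then $p,q\ge0$ and
\begin{gather}
p^2+q^2\le\frac{n(n-1)}{k},\label{pq}\\
-\frac{kp}{n-k}\le2\mu_{k+1}+1\le p,\label{kt}\\
-q\le2\mu_{n-k+1}+1\le\frac{kq}{n-k}.\label{kb}
\end{gather}
Inequalities (\ref{kt}) and (\ref{kb}) hold also for $\oG$, with $p$ and $q$
interchanged.
\end{lemma}

\begin{proof}
Since the $\theta_i$ sum to zero, $p,q\ge0$. By the AM-QM inequality and
(\ref{tr}),
\[
kp^2+kq^2\le\sum_{i\le k}\theta_i^2+\sum_{i>n-k}\theta_i^2\le n(n-1).
\]
By (\ref{int}), the number $2\mu_i+1$ is at least the average of
$\theta_i,\ldots,\theta_n$ and at most the average of
$\theta_1,\ldots,\theta_{i-1}$. In view of the zero sum, this is (\ref{kt})
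for $i=k+1$, and (\ref{kb}) for $i=n-k+1$. Passing to $\oG$ replaces $S$ by
$-S$, which interchanges $p$ and $q$.
\end{proof}

The ingredients are familiar. Relations (\ref{tr}) and (\ref{int}) are
standard (see \cite{BrHa12} for Seidel matrices), and bounding eigenvalues by
averages and two traces is the method of Wolkowicz and Styan \cite{WoSt80}.
The shift $A+I/2$ was used for trace norms in \cite{NiYu13}, and the use of
$(-1,1)$-matrices in problems of this kind is advocated in \cite{Nik15}.

\subsection{Proofs of the main bounds}

\begin{proof}[Proof of Theorem \ref{top}]
Apply Lemma \ref{key} with $k=s-1$, so that $k/(n-k)\le1/8$. By (\ref{kt}),
the number $2|\mu_s|+1$ is at most $p$ if $\mu_s\ge0$, and at most $2+p/8$ if
$\mu_s<0$. By the Cauchy-Schwarz inequality,
\[
\Big(2+\frac p8\Big)^2\le\Big(\frac89+\frac1{64}\Big)\Big(\frac92+p^2\Big)
\le\frac92+p^2.
\]
So in both cases $(2|\mu_s|+1)^2\le p^2+9/2$, and likewise
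$(2|\om_s|+1)^2\le q^2+9/2$. The AM-QM inequality, (\ref{pq}) and $n\ge9k$ now
give
\[
|\mu_s|+|\om_s|+1\le\sqrt{\frac{p^2+q^2+9}{2}}
\le\sqrt{\frac{n(n-1)}{2k}+\frac92}\le\frac{n}{\sqrt{2k}},
\]
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bot}]
Apply Lemma \ref{key} with $k=s$. Since $k\le n-k$, inequality (\ref{kb})
gives $|2\mu_{n-s+1}+1|\le q$ and $|2\om_{n-s+1}+1|\le p$. Hence, by the AM-QM
inequality and (\ref{pq}),
\[
|\mu_{n-s+1}|+|\om_{n-s+1}|\le\frac{p+q}{2}+1\le\sqrt{\frac{n(n-1)}{2s}}+1,
\]
as required.
\end{proof}

Since $15(s-1)\ge9(s-1)$ and $4^s\ge2s$, the proof of (\ref{ny1}) and
(\ref{ny2}) is complete.

\subsection{Sums of squares}

\begin{proof}[Proof of Proposition \ref{sq}]
Put $x_i=2\mu_i+1$ and $y_i=2\om_i+1$. Applying (\ref{int}) to $G$ and to
$\oG$, we have
\[
x_i\in[\theta_i,\theta_{i-1}],\qquad
-y_i\in[\theta_{n-i+2},\theta_{n-i+1}]\qquad(2\le i\le n).
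\]
Let $T$ be $\{2,\ldots,k+1\}$ or $\{n-k+1,\ldots,n\}$. As $n>2k$, this places
the $2k$ numbers $x_i,-y_i$ $(i\in T)$ in intervals $[\theta_m,\theta_{m-1}]$
with distinct indices $m$. Bound the square of such a number by
$\theta_{m-1}^2$ if the number is nonnegative, and by $\theta_m^2$ otherwise.
No index is used twice, because the numbers do not increase with $m$. So the
vector $z=(x_i,y_i)_{i\in T}\in\mathbb R^{2k}$ satisfies
$\|z\|^2\le n(n-1)$. By Lemma \ref{key}, the same is true if $z$ consists of
$k$ copies of $(x_i,y_i)$, where $i=k+1$ or $i=n-k+1$.

The four quantities to be bounded are the values of $\|z-\mathbf1\|^2/4$ for
these four vectors, where $\mathbf1$ is the all-ones vector. The triangle
inequality gives $\|z-\mathbf1\|<n+\sqrt{2k}$, and (\ref{sq2}) follows. For
$2\le i\le k+1$ we have $x_i+y_i\ge\theta_i-\theta_{n-i+1}\ge0$. Hence the two
vectors relevant to (\ref{sq1}) satisfy
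$\|z-\mathbf1\|^2\le\|z\|^2+2k<n^2$.
\end{proof}

\section{Lower bounds}\label{lower}

\begin{proof}[Proof of Theorem \ref{low}]
Let $H$ be the Kronecker product of $j+1$ copies of
$\left[\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right]$. It is a symmetric
$(-1,1)$-matrix of order $2k$ with $H^2=2kI$ and trace zero, so its
eigenvalues are $\pm\sqrt{2k}$, each of multiplicity $k$. Choose a
$(-1,1)$-vector $v$ with $n/(2k)$ entries summing to zero, and put
$M=H\otimes vv^{T}$. Then $M$ is a symmetric $(-1,1)$-matrix of order $n$ with
$MJ=JM=0$, and its nonzero eigenvalues are $\pm n/\sqrt{2k}$, each of
multiplicity $k$.

Put $c=n/(2\sqrt{2k})$. The nonzero eigenvalues of each of the
$(0,1)$-matrices $(J+M)/2$ and $(J-M)/2$ are therefore $n/2$ once, $c$ with
multiplicity $k$, and $-c$ with multiplicity $k$. So both matrices have
$\mu_{k+1}=c$ and $\mu_{n-k+1}=-c$. Replacing their diagonals by zeros gives
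the adjacency matrices of two complementary graphs, and by (\ref{w1}) it
lowers each eigenvalue by an amount between $0$ and $1$.
\end{proof}

\section{Concluding remarks}

The two averages in Lemma \ref{key} may be taken over different numbers of
eigenvalues. Let $n\ge i+j$, let $p$ be the average of the $j$ largest
eigenvalues of $S$, and let $-q$ be that of the $i$ smallest. Then
$jp^2+iq^2\le n(n-1)$, so (\ref{int}) and the Cauchy-Schwarz inequality give
\[
-\mu_{n-i+1}(G)-\mu_{n-j+1}(\oG)\le\frac{p+q}2+1
\le\frac12\sqrt{n(n-1)\Big(\frac1i+\frac1j\Big)}+1.
\]
This is a finite form of the asymptotic bound of \cite{Aga26} mentioned in the
introduction.

The last problem in \cite{NiYu14} asks whether the additive terms $-1$ and
$+1$ in (\ref{ny1}) and (\ref{ny2}) are correct in the limit $n\to\infty$,
whenever the main terms are. (We read its second half, like its first, as a
question about the difference from the main term.) Since
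$\sqrt{n(n-1)}=n-\frac12+o(1)$, Theorems \ref{top} and \ref{bot} show that
they never are. Indeed, for every $k\ge1$,
\begin{align*}
\limsup_{n\to\infty}\Big(f_{k+1}(n)-\frac n{\sqrt{2k}}\Big)
&\le-1-\frac1{\sqrt{8k}},\\
\limsup_{n\to\infty}\Big(f_{n-k}(n)-\frac n{\sqrt{2k}}\Big)
&\le1-\frac1{\sqrt{8k}}.
\end{align*}
For the pairs $k,n$ in Theorem \ref{low}, the two differences are at least
$-2$ and $0$, respectively. This leaves the following question.

\begin{problem}
Let $k$ be a power of two, and let $n\to\infty$ through multiples of $4k$. Do
$f_{k+1}(n)-n/\sqrt{2k}$ and $f_{n-k}(n)-n/\sqrt{2k}$ converge, and if so, to
what?
\end{problem}

\end{document}
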